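# Subcompactness as the only obstruction to squares

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brooke-Taylor and Friedman showed that, under GCH, one can force $\square_\alpha$ wherever subcompactness does not refute it, while preserving all subcompactness. We prove that a single forcing does this simultaneously for Jensen's and Schimmerling's squares, partial squares on high cofinalities, Todorcevic's squares $\square(\lambda,{<}\nu)$, and non-reflecting stationary sets of every cofinality. It preserves every instance of subcompactness and of $\Pi^1_n$-subcompactness, and every $\omega$-superstrong cardinal. The construction works over any model of ZFC, with preservation at the cardinals that survive. It preserves cofinalities if GCH holds.

## 1. Introduction

### Definitions

Regular cardinals are infinite, $E^\lambda_\mu=\{\beta<\lambda:\operatorname{cf}\beta=\mu\}$, and $H_\theta$ is the set of sets whose transitive closure has size less than $\theta$.

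Let $\kappa\le\theta$ be cardinals, with $\kappa$ inaccessible. A *$(\kappa,\theta)$-embedding for* $X\subseteq H_\theta$ is an elementary map
$$\pi:(H_{\bar\theta},\in,\bar X)\to(H_\theta,\in,X),\qquad \bar\theta<\kappa\text{ a cardinal},$$
subject to the following condition. If $\kappa<\theta$, then $\pi$ sends its critical point $\bar\kappa$ to $\kappa$. If $\kappa=\theta$, then $\pi$ is the inclusion and $\bar\kappa=\bar\theta$. We put $\pi(\bar\theta)=\theta$, and bars denote preimages. Finitely many predicates and parameters can be coded into $X$.

A cardinal $\kappa<\theta$ is *$\theta$-subcompact* if such an embedding exists for every $X$ [BF]. For regular $\lambda\ge\kappa$ and $n\ge1$, it is *$\lambda$-$\Pi^1_n$-subcompact* if, for every $X$ and every $\Pi^1_n$ sentence true in $(H_\lambda,\in,X)$, there is a $(\kappa,\lambda)$-embedding for $X$ whose domain satisfies that sentence (see [NS, H, HM]). When using this property we always also reflect the regularity of $\lambda$. Put
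$$S_\lambda=\{\kappa<\lambda:\kappa\text{ is }\lambda\text{-subcompact}\},\qquad K_\lambda=\{\kappa\le\lambda:\kappa\text{ is }\lambda\text{-}\Pi^1_1\text{-subcompact}\}.$$
Thus $\lambda\in K_\lambda$ iff $\lambda$ is weakly compact. A cardinal is supercompact iff it is $\theta$-subcompact for all larger $\theta$ [BF, Proposition 7].

A *coherent sequence of width $<\nu$* on $\lambda$ assigns to each limit $\beta<\lambda$ a nonempty set $\mathcal C_\beta$ of fewer than $\nu$ clubs in $\beta$, such that $C\cap\eta\in\mathcal C_\eta$ whenever $C\in\mathcal C_\beta$ and $\eta\in\operatorname{acc}C$. A *thread* is a club $D\subseteq\lambda$ with $D\cap\beta\in\mathcal C_\beta$ for all $\beta\in\operatorname{acc}D$.

- $\square(\lambda,{<}\nu)$ says that there is such a sequence with no thread.
- $\square_{\alpha,<\nu}$ says that there is such a sequence on $\alpha^+$ whose clubs have order type at most $\alpha$.
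- $\square_\alpha^{\ge\mu}$ says that there is a sequence $\langle C_\beta:\beta\in s\rangle$, where $s$ is a set of limit ordinals below $\alpha^+$ containing all those of cofinality at least $\mu$, such that each $C_\beta$ is a club in $\beta$ of order type at most $\alpha$, and $\eta\in\operatorname{acc}C_\beta$ implies $\eta\in s$ and $C_\eta=C_\beta\cap\eta$.

As usual, "$\nu$" abbreviates "${<}\nu^+$", and width $1$ is omitted.

### Previous results

Extending a theorem of Jensen, Brooke-Taylor and Friedman proved that $\square_\alpha$ fails if $S_{\alpha^+}\neq\emptyset$. Their main theorem [BF, Theorem 9] is a converse. Under GCH, a cofinality-preserving class forcing adds $\square_\alpha$ at every other $\alpha$ and preserves all instances of subcompactness. It also preserves $\omega$-superstrong cardinals.

They use two further forcings for reflection of stationary subsets of $E^{\alpha^+}_\omega$ and for $\square_{\alpha,<\nu}$ [BF, Theorems 14 and 20]. For these forcings only selected instances of subcompactness are shown to survive. For the second, preservation of $\omega$-superstrong cardinals is suggested but not proved.

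For $\square(\lambda)$, global characterisations are known in fine-structural models. In $L$, failure of $\square(\lambda)$ and stationary reflection are each equivalent to weak compactness, by Jensen's work [J]. In extender models, Schimmerling and Zeman [SZ] characterised $\square_\kappa$, and Kypriotakis and Zeman [KZ] characterised $\square(\kappa^+)$. Neeman and Steel [NS] connect failure of $\square(\kappa^+)$ with $\kappa^+$-$\Pi^1_1$-subcompactness. These results apply only well below a supercompact cardinal.

At higher levels there are results for one $\lambda$ at a time. If $|H_\lambda|=\lambda$, one can add $\square(\lambda)$ and keep a given cardinal $\lambda$-subcompact (folklore; see [H]). Lambie-Hanson [L] adds $\square(\lambda,\mu)$ by a $\mu$-directed closed forcing. Apter and Cummings [AC] obtain partial squares together with many supercompact cardinals.

### The result

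Let $\Lambda$ be the class consisting of the inaccessible cardinals and the cardinals $(\beth_\gamma)^+$. Under GCH this is the class of all uncountable regular cardinals.

**Main Theorem.** *Let $V\models\mathrm{ZFC}$. There is a definable class forcing such that every generic extension $V[G]$ satisfies* ZFC + GCH *and has $\Lambda^V$ as its class of uncountable regular cardinals. In particular, cofinalities are preserved if $V\models\mathrm{GCH}$. Moreover:*

**(1)** *For every cardinal $\theta$ of $V[G]$, every $\theta$-subcompact cardinal remains $\theta$-subcompact. For all $\lambda\in\Lambda$ and $n\ge1$, every $\lambda$-$\Pi^1_n$-subcompact cardinal remains so. All supercompact and all $\omega$-superstrong cardinals are preserved.*

**(2)** *In $V[G]$, let $\lambda=\alpha^+\ge\omega_2$.*

- **(a)** *For regular $\mu\le\alpha$, $\square_\alpha^{\ge\mu}$ holds iff $S_\lambda\subseteq\mu+1$.*
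- **(b)** *For $2\le\nu\le\lambda$, $\square_{\alpha,<\nu}$ holds iff either $S_\lambda=\emptyset$, or both $\operatorname{cf}\alpha<\nu$ and $S_\lambda\subseteq\operatorname{cf}(\alpha)+1$.*

**(3)** *In $V[G]$, let $\lambda\ge\omega_2$ be regular.*

- **(a)** *For regular $\mu<\lambda$, $E^\lambda_\mu$ has a non-reflecting stationary subset iff $K_\lambda\subseteq\mu+1$.*
- **(b)** *Let $2\le\nu\le\lambda$, with $\nu<\lambda$ if $\lambda$ is a limit cardinal. Then $\square(\lambda,{<}\nu)$ holds iff either $K_\lambda=\emptyset$ or $K_\lambda\subseteq\mu+1$ for some regular $\mu<\nu$.*

*Clauses (2) and (3) are true whether $S_\lambda$ and $K_\lambda$ are computed in $V$ or in $V[G]$.*

Theorems 9 and 20 of [BF] follow from (1) and (2). The main addition is clause (3), which holds at all regular cardinals at once, in the same model as (2) and with the full preservation in (1). Clause (2a), the treatment of arbitrary ground models, and the preservation of $\omega$-superstrong cardinals alongside optimal weak squares also go beyond [BF].

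The first corollary extends Jensen's characterisation in $L$ to models with very large cardinals.

**Corollary A.** *In $V[G]$, the following are equivalent for regular $\lambda\ge\omega_2$:*

1. *$\square(\lambda)$ fails;*
2. *every stationary subset of $E^\lambda_\omega$ reflects;*
3. *some cardinal is $\lambda$-$\Pi^1_1$-subcompact.*

*Also, $\lambda$ has the tree property iff it is weakly compact or the successor of a singular limit of $\lambda$-$\Pi^1_1$-subcompact cardinals.*

**Corollary B.** *In $V[G]$, let $\kappa$ be inaccessible and let $\lambda\ge\kappa$ be regular. Then $\kappa$ is an element or a limit point of $K_\lambda$ iff $\square(\lambda',\mu)$ fails for all $\mu<\kappa$ and all regular $\lambda'\in[\kappa,\lambda]$.*

Two limits of the theorem should be noted. If GCH fails in $V$, cardinals are collapsed. We also do not claim to preserve the intermediate notion of stationary subcompactness used in [BF, Theorem 14].

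The individual posets below are known. The difficulty lies in lifting an embedding $H_{\bar\lambda}\to H_\lambda$, since the forcing used at $\bar\lambda$ need not be the preimage of the forcing used at $\lambda$. For subcompactness it may have too few factors, and we recover the missing generics from a collapse. For $\Pi^1_1$-subcompactness it may have too many, and we show that the surplus preserves the reflected sentence. As in [BF], master conditions are found densely. We use standard facts on iterated forcing as in [C].

## 2. Reflection and the obstructions in ZFC

A $(\kappa,\theta)$-embedding is the identity on $H_{\bar\kappa}$. Every element of its range of size less than $\kappa$ is a subset of its range. Given $\mu<\kappa$, we can arrange $\mu<\bar\kappa$ by using $\mu$ as a parameter.

**Lemma 1.** *Let $\kappa$ be $\theta$-subcompact. Then $\kappa$ is $\nu$-subcompact for all cardinals $\nu\in(\kappa,\theta)$, and $\kappa\in K_\nu$ for all regular $\nu\ge\kappa$ with $|H_\nu|<\theta$.*

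*Proof.* Take an embedding for the given predicate and the parameter $\nu$, and restrict it to $H_{\bar\nu}$. In the second case $H_\theta$ contains all subsets of $H_\nu$, and $H_{\bar\theta}$ contains all subsets of $H_{\bar\nu}$. So the restriction preserves second-order truth. ∎

**Lemma 2.** *Let $\lambda$ be a successor cardinal or inaccessible. The following can be required of a $(\kappa,\lambda)$-embedding $\pi$, where assertions about $S$ concern successor $\lambda$.*

- *(a) By adding a predicate: $\pi[S_{\bar\lambda}]\subseteq S_\lambda$.*
- *(b) By also reflecting a true $\Pi^1_1$ sentence: $S_{\bar\lambda}=\pi^{-1}[S_\lambda]$ and $\pi[K_{\bar\lambda}]\subseteq K_\lambda$.*
- *(c) By also reflecting a true $\Pi^1_2$ sentence: $K_{\bar\lambda}=\pi^{-1}[K_\lambda]$.*

*Proof.* For inaccessible $\eta\le\lambda$, every $(\eta,\lambda)$-embedding belongs to $H_\lambda$, and so does the power set of its domain. Given the satisfaction relation of $(H_\lambda,\in,X)$, it is therefore first-order over $H_\lambda$ to say that there is an $(\eta,\lambda)$-embedding for $X$, or one whose domain satisfies a given $\Pi^1_1$ sentence. Being a satisfaction relation is also first-order.

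Hence it is $\Pi^1_1$ to say that all members of a predicate lie in $S_\lambda$, and $\Pi^1_2$ to say that they lie in $K_\lambda$. Reflecting these statements gives $\pi^{-1}[S_\lambda]\subseteq S_{\bar\lambda}$ and $\pi^{-1}[K_\lambda]\subseteq K_{\bar\lambda}$, respectively. Here and below, the case $\eta=\lambda$ is a separate conjunct.

For each inaccessible $\eta<\lambda$ outside $S_\lambda$, choose a counterexample $X_\eta$. Code these sets and their satisfaction relations into one predicate. That each is a counterexample is first-order, and (a) follows.

For $K_\lambda$, similarly choose counterexamples $(X_\eta,\varphi_\eta)$. We must now also reflect the assertion that each $\varphi_\eta$ is true of $X_\eta$. By a universal $\Pi^1_1$ formula, this is a single $\Pi^1_1$ sentence. ∎

The next lemma uses known arguments. Part (a) follows Jensen. The last case of (d) follows Magidor and Shelah [MS], in the form used in [H].

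**Lemma 3** (ZFC). *Let $\lambda\ge\omega_2$ and $\mu<\lambda$ be regular.*

- *(a) If $\lambda=\alpha^+$ and $S_\lambda\not\subseteq\mu+1$, then $\square_\alpha^{\ge\mu}$ fails.*
- *(b) If $\lambda=\alpha^+$ and $\kappa\in S_\lambda$, then $\square_{\alpha,<\operatorname{cf}\alpha}$ fails. If also $\kappa>\operatorname{cf}\alpha$, then $\square_{\alpha,\alpha}$ fails.*
- *(c) If $K_\lambda\not\subseteq\mu+1$, then every stationary subset of $E^\lambda_\mu$ reflects.*
- *(d) If $\nu$ is as in (3b) and the right-hand side of (3b) fails, then $\square(\lambda,{<}\nu)$ fails.*

*Proof.* Part (b) is [BF, Theorems 17 and 18].

Consider a $(\kappa,\lambda)$-embedding with $\bar\lambda$ regular, and let $\delta=\sup\pi[\bar\lambda]<\lambda$. For regular $\rho<\bar\kappa$, the map $\pi$ is continuous at points of cofinality $\rho$. Consequently:

$(*)$ If $C$ is club in $\delta$, then $\pi(\beta)\in\operatorname{acc}C$ for all $\beta$ of cofinality $\rho$ in some club of $\bar\lambda$.

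(a) Take an embedding for a supposed sequence, with $\mu<\bar\kappa$. As $\operatorname{cf}\delta=\bar\lambda>\mu$, the club $C_\delta$ is defined. On the unbounded set of $\beta$ with $\pi(\beta)\in\operatorname{acc}C_\delta$, the map $\beta\mapsto\operatorname{ot}\bar C_\beta$ is strictly increasing. Its values are at most $\bar\alpha$, which is impossible.

(c) Given a stationary $Y\subseteq E^\lambda_\mu$, take an embedding with $\mu<\bar\kappa$ and $\bar Y$ stationary. By $(*)$, $Y\cap\delta$ is stationary.

(d) Suppose that $\mathcal C$ is a $\square(\lambda,{<}\nu)$-sequence.

*Case 1: for some $\kappa\in K_\lambda$, the set $Y=\{\beta\in E^\lambda_\omega:|\mathcal C_\beta|<\kappa\}$ is stationary.* Take a $(\kappa,\lambda)$-embedding such that $\bar Y$ is stationary and $\bar{\mathcal C}$ has no thread. Fix $C\in\mathcal C_\delta$. For unboundedly many $\beta\in\bar Y$, we have $C\cap\pi(\beta)\in\mathcal C_{\pi(\beta)}\subseteq\operatorname{ran}\pi$. The preimages of these clubs end-extend one another, so their union threads $\bar{\mathcal C}$. This is a contradiction.

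*Case 2: otherwise.* Let $\sigma=\sup K_\lambda$. No member of $K_\lambda$ is at least $\nu$, so $\sigma\le\nu$. If $\sigma=\nu$, then $\nu$ is a limit cardinal below $\lambda$. Then $|\mathcal C_\beta|$ is constant on a stationary subset of $E^\lambda_\omega$, and Case 1 holds. So $\sigma<\nu$. By hypothesis there is no regular cardinal in $[\sigma,\nu)$. Hence $\sigma$ is singular and $\nu=\sigma^+$.

Write $\mathcal C_\beta$ as an increasing union of sets $\mathcal C^i_\beta$, for $i<\operatorname{cf}\sigma$, with $|\mathcal C^i_\beta|\le\sigma_i<\sigma$. Call $(Y,i)$ *linked* if $Y$ is an unbounded set of limit ordinals and, for all $\beta<\gamma$ in $Y$, some $d\in\mathcal C^i_\gamma$ has $d\cap\beta\in\mathcal C^i_\beta$.

There is a linked pair. If not, reflect this fact by an embedding with $\operatorname{cf}\sigma<\bar\kappa$, and fix $C\in\mathcal C_\delta$. By $(*)$, a single $i$ satisfies $C\cap\pi(\beta)\in\mathcal C^i_{\pi(\beta)}$ for unboundedly many $\beta$. By elementarity these $\beta$ and $i$ form a linked pair for $\bar{\mathcal C}$, a contradiction.

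Fix a linked pair $(Y,i)$. Take a new embedding for all these objects such that $\sigma_i<\bar\kappa$ and $\bar{\mathcal C}$ has no thread. Fix $\gamma\in Y\setminus\delta$. A single $d\in\mathcal C^i_\gamma$ satisfies $d\cap\pi(\beta)\in\mathcal C^i_{\pi(\beta)}\subseteq\operatorname{ran}\pi$ for unboundedly many $\beta\in\bar Y$. As in Case 1, this yields a thread of $\bar{\mathcal C}$, a contradiction. ∎

## 3. The forcing at one cardinal

A poset is *$\mu$-directed closed* if every directed subset of size less than $\mu$ has a lower bound.

In the game of length $\tau$, Odd and Even build a decreasing sequence of conditions of length $\tau$. Even plays at even stages, including limits, and starts with the trivial condition. The poset is *$\tau$-strategically closed* if she has a strategy that always lets her move.

Call a poset *$\lambda$-good* if it is $(\rho+1)$-strategically closed for every regular $\rho<\lambda$. Such a poset adds no sequences of ground-model elements of length less than $\lambda$, because the least length of a new sequence is regular.

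Fix a regular $\lambda>\omega$. Let $\mathrm{Col}$ be the set of sequences from $H_\lambda$ of length less than $\lambda$, ordered by extension. It is $\lambda$-directed closed and forces $|H_\lambda|=\lambda$.

For $\lambda\ge\omega_2$ and regular $\mu<\lambda$ we also use the following posets. Each has a trivial condition. Every other condition has a *top*, a limit ordinal $\gamma<\lambda$. The order is end-extension, so directed sets are chains.

- **$\mathrm{PS}(\mu)$**, for $\lambda=\alpha^+$ (Jensen, Baumgartner). Conditions satisfy the requirements of a $\square_\alpha^{\ge\mu}$-sequence up to and including $\gamma$.
- **$\mathrm{NR}(\mu)$.** Conditions are subsets of $E^\lambda_\mu\cap(\gamma+1)$, with the top specified, that are nonstationary in every $\beta\le\gamma$ of uncountable cofinality.
- **$\mathrm{Sq}(\omega)$.** Conditions are coherent sequences of width $1$ on $\gamma+1$.
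- **$\mathrm{Sq}(\mu)$**, for $\mu>\omega$ [L]. Conditions are matrices $\langle C_{\beta,i}:\beta\le\gamma\text{ limit},\ i(\beta)\le i<\mu\rangle$, where $i(\beta)<\mu$, such that:
  - $C_{\beta,i}$ is club in $\beta$ and increases with $i$;
  - if $\eta\in\operatorname{acc}C_{\beta,i}$, then $i(\eta)\le i$ and $C_{\eta,i}=C_{\beta,i}\cap\eta$;
  - for limits $\eta<\beta\le\gamma$, some $i$ has $\eta\in\operatorname{acc}C_{\beta,i}$.
- **$\mathrm{IS}(\vec a)$**, for $\lambda=\alpha^+$ with $\alpha$ singular [CFM]. Here $\mu=\operatorname{cf}\alpha$, possibly $\omega$, and $\vec a=\langle a_i:i<\mu\rangle$ is an increasing sequence of regular cardinals above $\mu$, cofinal in $\alpha$. Conditions are matrices as above with $\operatorname{ot}C_{\beta,i}<a_i$.

We verify their properties because we need explicit strategies.

**Lemma 4.** *Each of these posets is $\mu$-directed closed and $\lambda$-good. The posets $\mathrm{NR}(\mu)$ and $\mathrm{Sq}(\mu)$ are $\lambda$-strategically closed, by strategies uniformly definable over $H_\lambda$. In the order listed, the posets add $\square_\alpha^{\ge\mu}$, a non-reflecting stationary subset of $E^\lambda_\mu$, $\square(\lambda)$, $\square(\lambda,\mu)$, and $\square_{\alpha,\operatorname{cf}\alpha}$.*

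*Proof. Directed closure.* This is trivial for $\mu=\omega$. Otherwise, consider a chain of size less than $\mu$ with no last element, and let $\delta$ be the supremum of its tops.

For $\mathrm{PS}$ and $\mathrm{NR}$, take the union and leave $\delta$ out. For $\mathrm{NR}$, note that $\delta$ has a club containing no points of cofinality $\mu$.

For matrices, choose $i(\delta)<\mu$ so large that, from this column on, all tops have clubs and each top is an accumulation point of the clubs at later tops. Take unions in these columns. The order-type bounds persist because $a_i>\mu$ is regular.

*Strategies.* Even plays trivially until Odd plays nontrivially. Afterwards, at successor stages she raises the current top $\gamma$ to $\gamma+\omega$. At limit stages her top is the supremum $\delta$ of the earlier tops. Thus her earlier tops form a club in $\delta$.

In $\mathrm{NR}$ she never adds a point to the set, so this club avoids it.

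In $\mathrm{PS}$ and $\mathrm{Sq}(\omega)$ she puts $C_{\gamma+\omega}=(\gamma,\gamma+\omega)$, and at limits lets $C_\delta$ be the set of her earlier tops. This is coherent. In a game of length $\rho+1\le\alpha+1$, the order types are at most $\alpha$.

For matrices, let $\eta$ be her previous top, or $\eta=\gamma$ at her first nontrivial move. Let $k\ge i(\eta)$ be least such that $\eta=\gamma$ or $\eta\in\operatorname{acc}C_{\gamma,k}$. She puts $i(\gamma+\omega)=i(\eta)$ and
$$C_{\gamma+\omega,i}=\begin{cases}C_{\eta,i}\cup\{\eta\}\cup[\gamma,\gamma+\omega)& i(\eta)\le i<k,\\ C_{\gamma,i}\cup[\gamma,\gamma+\omega)& k\le i<\mu.\end{cases}$$
All her tops then have the same first column, and their clubs cohere in every column from there on. At limits she takes unions. In $\mathrm{IS}(\vec a)$, for the game of length $\rho+1$, she also raises $i(\gamma+\omega)$ at her first nontrivial move so that $a_{i(\gamma+\omega)}>\rho$. The unions then obey the order-type bounds.

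*The generic objects.* By induction on $\gamma$ and $\lambda$-goodness, the conditions with top at least $\gamma$ are dense. This settles $\mathrm{PS}$ and $\mathrm{IS}$.

For the other posets, let a condition force that $\dot D$ is club in $\lambda$. Play below it against Even's strategy. At each turn Odd forces some ordinal above the current top into $\dot D$, and raises the top beyond that ordinal. At a limit stage, every lower bound forces the supremum $\delta$ of the tops into $\operatorname{acc}\dot D$.

For $\mathrm{NR}(\mu)$, stop at stage $\mu$ and add $\delta$ to the set. This proves stationarity.

For $\mathrm{Sq}(\omega)$, stop at stage $\omega$. Let $C_\delta$ be a cofinal $\omega$-sequence omitting a known element of $\dot D\cap\delta$. Then $\dot D$ is not a thread.

For $\mathrm{Sq}(\mu)$ with $\mu>\omega$, a thread agrees with one column $i$ unboundedly often, and hence at all its accumulation points. Decide $i$ first, stop at stage $\omega$, and modify Even's move by raising $i(\delta)$ above $i$. This is a contradiction. ∎

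Let $A$ and $B$ be sets of regular cardinals below $\lambda$. Define two products, each with supports of size less than $\lambda$ and with $\lambda$ copies of each factor.

- $J(\lambda,A)$ is trivial unless $\lambda=\alpha^+$. In that case its factors are the $\mathrm{PS}(\mu)$ for $\mu\in A$, together with all $\mathrm{IS}(\vec a)$ if $\alpha$ is singular and $\operatorname{cf}\alpha\in A$.
- $T(\lambda,B)$ has as factors $\mathrm{Col}$ and the posets $\mathrm{NR}(\mu)$ and $\mathrm{Sq}(\mu)$ for $\mu\in B$.

Put $U(\lambda,A,B)=J(\lambda,A)\times T(\lambda,B)$. Working coordinatewise gives the following.

**(U1)** $U(\lambda,A,B)$ is a $\lambda$-good subset of $H_\lambda$, uniformly definable over $(H_\lambda,\in,A,B)$.

**(U2)** $T(\lambda,B)$ is $\lambda$-strategically closed, by a strategy $\Sigma$ uniformly definable over $(H_\lambda,\in,B)$. Its subproducts are also $\lambda$-strategically closed.

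**(U3)** For regular $\kappa\le\lambda$, $J(\lambda,A)$ is $\kappa$-directed closed if $A\cap\kappa=\emptyset$, and $T(\lambda,B)$ is $\kappa$-directed closed if $B\cap\kappa=\emptyset$.

**(U4)** $U(\lambda,A,B)$ is weakly homogeneous, since a permutation of the copies makes any two supports disjoint.

**(U5)** $U(\lambda,A,B)$ adds the objects of Lemma 4 for all its factors. Indeed, any factor can be forced last, and the other factors do not change $H_\lambda$ and hence do not change that factor.

We also need a folklore absoluteness fact.

**Lemma 5.** *If $\lambda$ is regular and $|H_\lambda|=\lambda$, then $\lambda$-strategically closed forcing preserves the $\Pi^1_1$ sentences true in $(H_\lambda,\in,X)$.*

*Proof.* Suppose a condition forces that $\dot Y$ is a counterexample. Choose names for Skolem functions witnessing the relevant first-order sentence. In a run of length $\lambda$ below that condition, Odd can decide each statement "$x\in\dot Y$" and each value of these functions. The decisions define a counterexample in the ground model. ∎

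## 4. The iteration

Unless marked otherwise, $H_\theta$, $\Lambda$, $S_\lambda$ and $K_\lambda$ are computed in $V$ in Sections 4–6. For $\lambda\in\Lambda$, the next member of $\Lambda$ is $\lambda^*=|H_\lambda|^+$. The limit points of $\Lambda$ are the uncountable strong limit cardinals. If such a limit point $\theta$ is singular, the next member of $\Lambda$ is $\theta^+$.

For $\lambda\in\Lambda$ put
$$A_\lambda=\{\mu\in(\{\omega\}\cup\Lambda)\cap\lambda:S_\lambda\subseteq\mu+1\},$$
$$B_\lambda=\{\mu\in(\{\omega\}\cup\Lambda)\cap\lambda:K_\lambda\subseteq\mu+1\},$$
except that $A_\lambda=\emptyset$ for inaccessible $\lambda$, and $A_{\omega_1}=B_{\omega_1}=\emptyset$.

Let $P$ be the Easton-support iteration which at stage $\lambda\in\Lambda$ forces with
$$Q_\lambda=U(\lambda,A_\lambda,B_\lambda)^{V[G_\lambda]}.$$
Conditions are partial functions on $\Lambda$ whose domains are sets bounded below every inaccessible. The value $p(\lambda)$ is a $P_\lambda$-name in $H_{\lambda^*}$ for an element of $Q_\lambda$. Every name for such an element is equivalent to one of these, since we shall have $|P_\lambda|<\lambda^*$.

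We define the part $R_\theta$ of the forcing that is visible in $H_\theta$. For singular strong limit $\theta$, let $R_\theta=\bigcup_{\nu<\theta}P_\nu$. For $\lambda\in\Lambda$, let
$$R_\lambda=\{(p,\dot q)\in H_\lambda:p\in P_\lambda,\ p\Vdash\dot q\in\dot Q_\lambda\},$$
with the usual order. Let $\Gamma_\theta$ be the filter induced on $R_\theta$ by $G$.

**Lemma 6.** *Let $\lambda\in\Lambda$.*

- *(a) $P_\lambda\subseteq H_\lambda$. In $V[G_\lambda]$, the uncountable regular cardinals $\le\lambda$ are the members of $\Lambda\cap(\lambda+1)$.*
- *(b) Over $V[G_\lambda]$, the rest of the iteration adds no sequences of length less than $\lambda$.*
- *(c) $H_\lambda^{V[G]}=H_\lambda^{V[G_\lambda]}=\{\tau^{G_\lambda}:\tau\in H_\lambda\text{ a }P_\lambda\text{-name}\}$. Hence $R_\lambda$ embeds densely in $P_{\lambda+1}$.*
- *(d) Let $\theta$ be in $\Lambda$ or a singular strong limit, and let $F:H_\theta\to H_\theta$ be in $V[G]$. There is $\Phi\in V$, with $\Phi\subseteq H_\theta\times R_\theta\times H_\theta$, such that:*
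  - *$F(x)=y$ whenever $(x,r,y)\in\Phi$ and $r\in\Gamma_\theta$;*
  - *each $D_x=\{r:\exists y\,(x,r,y)\in\Phi\}$ is dense in $R_\theta$ if $\theta\in\Lambda$, and is a dense subset of some $P_\nu$, $\nu<\theta$, if $\theta$ is singular.*

*Proof.* We argue by induction along the iteration, applying (b) and (d) to the part already constructed.

(b) All later iterands are $\lambda$-good. Every inaccessible above $\lambda$ exceeds $|P_\lambda|$, so Easton subsets of $[\lambda,\infty)$ in $V[G_\lambda]$ are covered by Easton sets in $V$. The standard factor lemma therefore applies, and coordinatewise strategies show that the tail is $\lambda$-good.

(d) If $\theta\in\Lambda$, then $F\in V[G_{\theta+1}]$ by (b) at $\theta^*$. Choose an $R_\theta$-name $\dot F$ for it that is forced to be a function $H_\theta\to H_\theta$. Let $\Phi$ consist of the triples with $r\Vdash\dot F(x)=y$.

If $\theta$ is singular, choose in $V$ an increasing cofinal sequence $\langle\nu_i:i<\operatorname{cf}\theta\rangle$ from $\Lambda$, with $\nu_0>\operatorname{cf}\theta$. By (b), $F\restriction H_{\nu_i}$ has a $P_{\nu_i^*}$-name. Again by (b), a sequence of such names lies in $V[G_{\nu_0}]$.

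Using a $P_{\nu_0}$-name for this sequence and mixing, we obtain a sequence $\langle\dot F_i\rangle\in V$ of $P_{\nu_i^*}$-names for the same restrictions. We may assume that each is forced to be a function $H_{\nu_i}\to H_\theta$. Put $(x,r,y)\in\Phi$ iff $r\in P_{\nu_i^*}$ forces $\dot F_i(x)=y$, where $i$ is least with $x\in H_{\nu_i}$.

(a) The inclusion follows from the choice of names and supports. The case $\lambda=\omega_1$ is trivial. There are three other cases.

If $\lambda=\nu^*$, then $P_\lambda$ has a dense subset of size at most $|H_\nu|<\lambda$. So $\lambda$ stays regular. Also $\nu$ stays regular and $|H_\nu|$ is collapsed to $\nu$.

If $\lambda$ is inaccessible, any short cofinal sequence in $\lambda$ would, by (b), be added by some $P_\nu$ of size less than $\lambda$. This is impossible.

If $\lambda=\theta^+$ with $\theta$ a singular strong limit, a failure of regularity would give a cofinal sequence of length less than $\theta$, and the same argument applies.

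In each case the smaller cardinals are handled by induction and (b).

(c) Every bounded subset of $\lambda$ in $V[G_\lambda]$ has a name in $H_\lambda$ consisting of pairs $(\check\xi,r)$. In the first two cases above, this follows from the small dense subset and from (b), respectively. In the third case, code the set by a subset of $\theta$ and apply (d) to its characteristic function.

Now let $x\in H_\lambda^{V[G_\lambda]}$, and enumerate the transitive closure of $\{x\}$ as $\langle x_\xi\rangle$ in length less than $\lambda$. Let $\dot Z\in H_\lambda$ be such a name for $\{(\eta,\operatorname{rank}x_\eta,\xi):x_\eta\in x_\xi\}$. Define recursively
$$\tau_{\xi,\zeta}=\{(\tau_{\eta,\zeta'},r):\zeta'<\zeta,\ ((\eta,\zeta',\xi)^{\vee},r)\in\dot Z\}.$$
For $\zeta=\operatorname{rank}x_\xi$, this is a name in $H_\lambda$ for $x_\xi$. ∎

As usual for an Easton iteration with increasingly strategically closed tails, $V[G]\models\mathrm{ZFC}$. Its uncountable regular cardinals are the members of $\Lambda$. The factors $\mathrm{Col}$ give $2^{<\lambda}=\lambda$ at each of them, so GCH holds.

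We record two more facts.

**Locality.** If $\theta$ is in $\Lambda$ or is a strong limit, then $\Lambda\cap\theta$ and $P_\theta\cap H_\theta$, with its order, are uniformly definable over $H_\theta$. The reason is that, for $\nu\in\Lambda\cap\theta$, all subsets of $H_\nu$ belong to $H_\theta$. So $H_\theta$ computes $S_\nu$, $K_\nu$ and the forcing at $\nu$ correctly. Being $(\beth_\gamma)^+$ for some $\gamma$, and being a strong limit, are also first-order properties of $H_\theta$.

**Closure.** If $\kappa\in K_\nu$, then $Q_\nu$ is $\kappa$-directed closed. Indeed, $A_\nu$ and $B_\nu$ are then disjoint from $\kappa$, and (U3) applies. Suppose now that $\kappa$ is $\theta$-subcompact, where $\theta$ is in $\Lambda$ or is a strong limit. By Lemma 1, $\kappa\in K_\nu$ for every $\nu\in\Lambda\cap[\kappa,\theta)$. Hence the iteration on $[\kappa,\theta)$ is $\kappa$-directed closed in $V[G_\kappa]$.

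## 5. Preserving subcompactness

**Proposition 7.** *The forcing $P$ preserves $\theta$-subcompactness for every cardinal $\theta$ of $V[G]$, and $\lambda$-$\Pi^1_n$-subcompactness for every $\lambda\in\Lambda$.*

*Proof.* Plain $\theta$-subcompactness for inaccessible $\theta$ reduces to the singular case. Given $X$ in $V[G]$, choose a singular strong limit $\theta'\in(\kappa,\theta)$ such that $H_{\theta'}^{V[G]}$ is elementary in $(H_\theta^{V[G]},\in,X)$. By Lemma 1 and the singular case, $\kappa$ is $\theta'$-subcompact in $V[G]$. Compose an embedding into $H_{\theta'}^{V[G]}$ with the inclusion.

We treat the remaining three cases together.

- **(I)** $\theta$ is a singular strong limit and $\kappa$ is $\theta$-subcompact.
- **(II)** $\theta=\lambda\in\Lambda$ is a successor and $\kappa$ is $\lambda$-subcompact.
- **(III)** $\theta=\lambda\in\Lambda$ and $\kappa$ is $\lambda$-$\Pi^1_n$-subcompact.

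Suppose that $p$ forces $\dot X$ to be a counterexample, together with a sentence $\varphi$ in case (III). We find a generic $G\ni p$ for which it is not. As usual, choosing generics abbreviates a density argument.

**Step 1: choosing the embedding.** In (II) and (III), all subsets of $H_\lambda^{V[G]}$ lie in $V[G_{\lambda+1}]$. So we may assume that $\dot X$ is a *class name*: a set of pairs $(\tau,r)$ with $\tau\in H_\lambda$ a $P_\lambda$-name and $r\in R_\lambda$. Its value is $\{\tau^{G_\lambda}:(\tau,r)\in\dot X,\ r\in\Gamma_\lambda\}$.

Fix a name for a structure $\mathfrak A$, with Skolem functions, that expands $(H_\theta^{V[G]},\in,X)$. It has predicates for $H_\theta^V$, for $G_\theta\cap H_\theta^V$, for $\Gamma_\theta$, and for the evaluation of names in $H_\theta^V$. In (II) and (III) it also has a predicate for $\dot X$.

Let $F$ send $(k,\vec x)\in H_\theta^V$ to the value of the $k$-th Skolem term at $\vec x$ if that value is in $H_\theta^V$. Let $F$ be $\emptyset$ elsewhere. Strengthen $p$ so that it forces a particular $\Phi\in V$ to satisfy Lemma 6(d) for $F$.

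Put $p_0=p\restriction\theta$. In (II) and (III) we may assume that $p\restriction(\lambda+1)$ is given by some $(p_0,\dot q)\in R_\lambda$. In (III), this condition forces that $\varphi$ holds of $\dot X$.

In $V$, take a $(\kappa,\theta)$-embedding $\pi$ for $\Phi$ and the following data.

In (I), include $p_0$ as a predicate, and a cofinal map from $\operatorname{cf}\theta$ to $\theta$. Then $\bar\theta$ is a singular strong limit. By locality, $\bar R=\pi^{-1}[R_\theta]$ equals $R_{\bar\theta}$.

In (II) and (III), include $\dot X$, $p_0$, $\dot q$, the ordered set $R_\lambda$, the sets $A_\lambda$, $B_\lambda$, $S_\lambda$, $K_\lambda\cap\lambda$, and the predicates of Lemma 2. Also include the forcing relation of $P_\lambda$ for first-order statements about $(H_\lambda^{V[G_\lambda]},\in,A_\lambda,B_\lambda)$.

By Lemma 6(c), that forcing relation is the unique relation satisfying the usual recursive clauses with names ranging over $H_\lambda$. These clauses are first-order over $H_\lambda$. By locality, $\bar\lambda\in\Lambda$ and $\pi^{-1}[P_\lambda]=P_{\bar\lambda}$. So the preimage of the relation is the true forcing relation of $P_{\bar\lambda}$, with predicates $\bar A=\pi^{-1}[A_\lambda]$ and $\bar B=\pi^{-1}[B_\lambda]$. Therefore $\bar R=\pi^{-1}[R_\lambda]$ embeds densely in $P_{\bar\lambda}*\dot{\bar Q}$, where
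$$\bar Q=U(\bar\lambda,\bar A,\bar B)^{V[G_{\bar\lambda}]}.$$

In (III), we also reflect the sentence of Lemma 2(b), the sentence of Lemma 2(c) if $n\ge2$, and the assertion that $(p_0,\dot q)$ forces $\varphi$ of $\dot X$.

The last assertion is $\Pi^1_n$. By the maximum principle, second-order quantifiers translate into the same quantifiers over class names. Forcing a first-order formula with class names is $\Delta^1_1$, by uniqueness of the relation satisfying the recursive clauses. The same translation is correct for $\bar R$ over $H_{\bar\lambda}$. (Compare [HP, Theorem 4.12].)

Lemma 2 and the definitions of $A_\lambda$ and $B_\lambda$ now give:

$$\begin{array}{ll}\bar A\subseteq A_{\bar\lambda}&\text{in (II)},\\ \bar A=A_{\bar\lambda}\text{ and }\bar B\subseteq B_{\bar\lambda}&\text{in (III)},\\ \bar A=A_{\bar\lambda}\text{ and }\bar B=B_{\bar\lambda}&\text{in (III) with }n\ge2.\end{array}\tag{\dagger}$$

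**Step 2: the generic below $\kappa$.** Let $\bar p_0\in P_{\bar\theta}$ be the preimage of $p_0$. The condition $p\restriction\kappa$ has bounded support and lies in the range of $\pi$. It is therefore fixed by $\pi$ and equals $\bar p_0\restriction\bar\kappa$. Thus $p$ imposes no restriction on $[\bar\kappa,\kappa)$.

Choose $G_{\bar\theta}\ni\bar p_0$. In (I), let $\bar\Gamma=\Gamma_{\bar\theta}$. In the other cases, let $\bar q\in\bar Q$ be the value of $\pi^{-1}(\dot q)$. We choose the generic at stage $\bar\lambda$ so as to obtain a filter $\bar g\ni\bar q$ that is $\bar Q$-generic over $V[G_{\bar\lambda}]$.

In (III), $\bar Q$ is a subproduct of $Q_{\bar\lambda}$ by $(\dagger)$. Choose the generic to contain $\bar q$, and let $\bar g$ be its restriction.

In (II), write $\bar q=(\bar q_J,\bar q_T)$. By $(\dagger)$, $J(\bar\lambda,\bar A)$ is a subproduct of $Q_{\bar\lambda}$. Choose the generic so that its restriction $g_J$ to this subproduct contains $\bar q_J$. Let $c$ be the generic function for one copy of $\mathrm{Col}$ in $Q_{\bar\lambda}$. It is generic over $V[G_{\bar\lambda}][g_J]$.

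We use $c$ to define a run $\vec t=\langle t_\xi:\xi<\bar\lambda\rangle$ in $T(\bar\lambda,\bar B)$. This way of absorbing strategically closed forcing goes back to Foreman [F]. Even follows the strategy of (U2). Odd first plays $\bar q_T$. At each later odd stage $\xi$, he plays $c(\xi)$ if this is legal, and otherwise repeats the last move. Every proper initial segment of the run is in $V[G_{\bar\lambda}]$, so Even can always move.

The filter $g_T$ generated by $\vec t$ is generic over $V[G_{\bar\lambda}][g_J]$. To see this, take a dense set $D$ and a condition in $\mathrm{Col}$. Extend the condition to have odd length $\xi>1$. It then determines $\vec t\restriction\xi$. Extend it once more by an element of $D$ below the last move. Put $\bar g=g_J\times g_T$.

In (II) and (III), let $\bar\Gamma$ be the $V$-generic filter on $\bar R$ induced by $G_{\bar\lambda}*\bar g$. In all three cases, continue to a generic $G_\kappa$.

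**Step 3: the generic on $[\kappa,\theta)$.** In (II) and (III), let $E=\pi[G_{\bar\lambda}]$, which contains $p_0$. In (I), let
$$E=\{\pi(r)\cup p\restriction[\pi(\nu),\theta):\ \bar\kappa\le\nu<\bar\theta,\ r\in G_\nu,\ r\le\bar p_0\restriction\nu\}.$$
These conditions extend $p_0$, since $\pi(\bar p_0\restriction\nu)=p\restriction\pi(\nu)$.

In every case, $E\in V[G_\kappa]$ is directed and has size less than $\kappa$. Its members restrict to elements of $G_\kappa$, because $\pi(r)\restriction\kappa=r\restriction\bar\kappa$. By closure, we can choose $G_\theta\supseteq E$. If $\kappa=\theta$, there is nothing to choose. Now $p_0\in G_\theta$ and
$$\pi[G_{\bar\theta}\cap H_{\bar\theta}]\subseteq G_\theta.$$

**Step 4: stage $\lambda$ in (II) and (III).** Since $\pi$ respects the forcing relation, it lifts in $V[G_\lambda]$ to an elementary map
$$\pi^+:(H_{\bar\lambda}^{V[G_{\bar\lambda}]},\in,\bar A,\bar B)\to(H_\lambda^{V[G_\lambda]},\in,A_\lambda,B_\lambda).$$
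We claim that $\pi^+[\bar g]$ has a lower bound in $Q_\lambda$. This set belongs to $V[G_\lambda]$, is directed, and has size less than $\kappa$.

In (III), $\kappa\in K_\lambda$, so $Q_\lambda$ is $\kappa$-directed closed and the claim follows.

In (II), $\kappa\in S_\lambda$, so $J(\lambda,A_\lambda)$ is $\kappa$-directed closed. This gives a lower bound for $\pi^+[g_J]$. By (U2), each $\pi^+(\vec t\restriction\xi)$ is a partial run in $T(\lambda,B_\lambda)$ in which Even follows $\Sigma$. These runs end-extend one another. Their union is a run according to $\Sigma$ of limit length $\sup\pi[\bar\lambda]<\lambda$. Even's next move is a lower bound for $\pi^+[g_T]$. This proves the claim.

The lower bound extends $\pi^+(\bar q)=\dot q^{G_\lambda}$. Choose the generic at stage $\lambda$ to contain it.

In all three cases we now continue to a full generic $G\ni p$. We have arranged that $\pi[\bar\Gamma]\subseteq\Gamma_\theta$.

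**Step 5: the embedding in $V[G]$.** A condition outside a generic filter is incompatible with some member of it, and $\pi$ preserves incompatibility. Hence
$$\pi^{-1}[\Gamma_\theta]=\bar\Gamma,\qquad\pi^{-1}[G_\theta]=G_{\bar\theta}\cap H_{\bar\theta}.$$

The set $N=\operatorname{ran}\pi$ is closed under $F$. Indeed, $\bar\Phi$ has the density property of Lemma 6(d), by elementarity. So for each $x\in H_{\bar\theta}$ there is $(x,r,y)\in\bar\Phi$ with $r\in\bar\Gamma$. Then $\pi(r)\in\Gamma_\theta$, and $F(\pi(x))=\pi(y)$.

Let $M$ be the Skolem hull of $N$ in $\mathfrak A$. Closure under $F$ gives $M\cap H_\theta^V=N$. By elementarity and Lemma 6(c), the elements of $M$ are exactly the sets $\pi(\tau)^{G_\theta}$ for names $\tau\in H_{\bar\theta}$. Moreover,
$$M\cap\pi(\tau)^{G_\theta}=\{\pi(\sigma)^{G_\theta}:(\sigma,r)\in\tau,\ r\in G_{\bar\theta}\}.$$
By induction on names, the transitive collapse of $M$ sends $\pi(\tau)^{G_\theta}$ to $\tau^{G_{\bar\theta}}$. By Lemma 6(c), its range is $H_{\bar\theta}^{V[G]}$.

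The inverse of the collapse agrees with $\pi$ on ordinals. Also $\kappa$ is still inaccessible and $\bar\theta$ is still a cardinal. So this inverse is a $(\kappa,\theta)$-embedding for $X$ in $V[G]$. This finishes (I) and (II).

In (III), the same calculation shows that $X\cap M$ collapses to the value $\bar X$ of $\pi^{-1}[\dot X]$ under $\bar\Gamma$. By the forcing assertion reflected in Step 1, $\varphi$ holds of $\bar X$ in $W=V[G_{\bar\lambda}][\bar g]$.

By $(\dagger)$, $Q_{\bar\lambda}=\bar Q\times Z$, where $Z$ is a product of factors $\mathrm{NR}(\mu)$ and $\mathrm{Sq}(\mu)$. If $n\ge2$, then $Z$ is trivial. If $n=1$, note that $\bar g$ does not change $H_{\bar\lambda}^{V[G_{\bar\lambda}]}$. So $Z$ has the same definition in $W$, and is $\bar\lambda$-strategically closed there by (U2). Also $W\models|H_{\bar\lambda}|=\bar\lambda$. By Lemma 5, $Z$ preserves $\varphi$.

Later stages add no subsets of $H_{\bar\lambda}^W$. Hence $\varphi$ holds of $\bar X$ in $V[G]$, which finishes (III). ∎

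## 6. Preserving $\omega$-superstrong cardinals

A cardinal $\kappa$ is *$\omega$-superstrong* if it is the critical point of an elementary $j:V\to M$ with $V_\theta\subseteq M$, where $\kappa_n=j^n(\kappa)$ and $\theta=\sup_n\kappa_n$.

We use the Gaifman–Powell characterisation [K, §24]. It says that this is equivalent to the existence of an elementary $j:V_\theta\to V_\theta$ with critical point $\kappa$ and $\theta=\sup_n\kappa_n$, such that
$$j^+(Y)=\bigcup_n j(Y\cap V_{\kappa_n})$$
is well-founded for every well-founded relation $Y$ on $V_\theta$.

**Proposition 8.** *The forcing $P$ preserves every $\omega$-superstrong cardinal.*

*Proof.* Fix $j:V_\theta\to V_\theta$ as above. The characterisation for this $\theta$ depends only on $V_{\theta+1}$, which is unchanged after $P_\theta$.

The poset $P_\theta$ is weakly homogeneous, by the standard argument for iterations of weakly homogeneous posets definable from ground-model parameters [DF]. Explicitly, given two conditions, recursively apply at each coordinate a name for a permutation as in (U4). Definability ensures that the automorphism built so far fixes the next iterand. It therefore suffices to find one condition forcing the characterisation.

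*The master condition.* Each $\kappa_n$ is supercompact in $V_\theta$. So $Q_\nu$ is $\kappa_n$-directed closed for $\nu\in\Lambda\cap[\kappa_n,\theta)$. By locality, $j(P_\eta)=P_{j(\eta)}$ for $\eta<\theta$.

We define $q\in P_\theta$, trivial below $\kappa_1$. On $[\kappa_{n+1},\kappa_{n+2})$, its domain is the part of $\bigcup\{\operatorname{dom}j(r):r\in P_{\kappa_{n+1}}\}$ in that interval. This is a union of $\kappa_{n+1}$ Easton sets, so it is bounded below every inaccessible greater than $\kappa_{n+1}$. Thus the support is legitimate.

For such a coordinate $\nu$, let $q(\nu)$ name a lower bound of
$$E_\nu=\{j(r)(\nu)^{G_\nu}:r\in G_{\kappa_{n+1}},\ \nu\in\operatorname{dom}j(r)\}$$
if this set is directed, and the trivial condition otherwise. To see that the bound exists, choose $\eta<\kappa_{n+1}$ with $\nu<j(\eta)$. Then $j(r)(\nu)$ depends only on $r\restriction\eta$. Hence $|E_\nu|<\kappa_{n+1}$, and directed closure applies.

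We claim that, for $r\in R_\theta$, every $s\le q,r$ satisfies $s\le j(r)$. We prove this by induction on coordinates, simultaneously for all $r$ and $s$. Below $\kappa_1$, we have $j(r)\restriction\kappa_1=r\restriction\kappa_0$. At $\nu\in[\kappa_{n+1},\kappa_{n+2})$, the induction hypothesis shows that $q\restriction\nu$ forces $j(r')\restriction\nu\in G_\nu$ for all $r'\in G_{\kappa_{n+1}}$. So it forces $E_\nu$ to be directed. Therefore $s\restriction\nu$ forces $s(\nu)\le q(\nu)\le j(r)(\nu)$, as required.

*The lift.* Let $q\in G_\theta$. By the claim, $j(\tau^G)=j(\tau)^G$ defines a $\Delta_0$-elementary map of $V_\theta^{V[G]}$ into itself. It fixes $V_{\kappa_0}^{V[G]}$ pointwise, so $V_{\kappa_0}^{V[G]}\prec V_{\kappa_1}^{V[G]}$. Applying $j$ repeatedly shows that the $V_{\kappa_n}^{V[G]}$ form an elementary chain. Hence the lift is fully elementary.

*Well-foundedness.* Let $Y\in V[G]$ be a well-founded relation on $V_\theta^{V[G]}$, with rank function $\rho$. By Lemma 6(b), each $\rho\restriction V_{\kappa_n}^{V[G]}$ is added by an initial segment of $P$ of size less than $\theta$. So its range is covered by a set of ordinals $Z_n\in V$ of size less than $\theta$. Since $P$ adds no $\omega$-sequences, $\langle Z_n:n<\omega\rangle\in V$.

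In $V$, choose an injection $e:\bigcup_nZ_n\to\theta$ that maps each $Z_n$ to a bounded set. Let $\lhd$ be the image under $e$ of the ordinal order, and put $h=e\circ\rho$.

Each $h\restriction V_{\kappa_n}^{V[G]}$ belongs to $V_\theta^{V[G]}$. The union of the images of these restrictions under $j$ is a total function on $V_\theta^{V[G]}$. It maps the relation $j^+(Y)$ into $j^+(\lhd)$. The latter is well-founded in $V$, and hence in $V[G]$. So $j^+(Y)$ is well-founded. ∎

## 7. Proofs of the theorem and corollaries

*Proof of the Main Theorem.* Section 4 gives ZFC, GCH and the cardinal structure. Propositions 7 and 8 give (1). Supercompactness is preserved because it is equivalent to $\theta$-subcompactness for all larger $\theta$.

Consider any one of the equivalences in (2) and (3). By (1), we have $S_\lambda^V\subseteq S_\lambda^{V[G]}$ and $K_\lambda^V\subseteq K_\lambda^{V[G]}$. So the right-hand side for the sets of $V[G]$ implies the right-hand side for the sets of $V$.

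The latter implies the left-hand side, by (U5) and the following table.

| Clause | Situation | Factor of $Q_\lambda$ |
|---|---|---|
| (2a) | $\mu\in A_\lambda$ | $\mathrm{PS}(\mu)$ |
| (2b) | $S^V_\lambda=\emptyset$ | $\mathrm{PS}(\omega)$ |
| (2b) | $\alpha$ singular, $\operatorname{cf}\alpha\in A_\lambda$, $\operatorname{cf}\alpha<\nu$ | $\mathrm{IS}(\vec a)$ |
| (3a) | $\mu\in B_\lambda$ | $\mathrm{NR}(\mu)$ |
| (3b) | $K^V_\lambda=\emptyset$ | $\mathrm{Sq}(\omega)$ |
| (3b) | $\mu\in B_\lambda$, $\mu<\nu$ | $\mathrm{Sq}(\mu)$ |

The objects survive to $V[G]$ because later stages add no subsets of $\lambda$. The only case not in the table is (2b) with $\alpha$ regular and $\nu=\alpha^+$. There $\square_{\alpha,\alpha}$ follows from GCH.

Finally, by Lemma 3 applied in $V[G]$, the left-hand side implies the right-hand side for the sets of $V[G]$. So all three statements are equivalent. ∎

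*Proof of Corollary A.* The three-way equivalence is (3a) with $\mu=\omega$ together with (3b) with $\nu=2$.

A regular limit cardinal is inaccessible by GCH, so it has the tree property iff it is weakly compact. For $\lambda=\sigma^+$, we use Todorcevic's theorem that a $\lambda$-Aronszajn tree exists iff $\square(\lambda,{<}\lambda)$ holds ([T]; see [BR, Fact 1]). By (3b), the tree property holds iff $K_\lambda$ is nonempty and is bounded by no regular $\mu\le\sigma$. Since $K_\lambda\subseteq\sigma+1$, this says that $\sigma$ is singular and $\sup K_\lambda=\sigma$. ∎

*Proof of Corollary B.* Work in $V[G]$. By Lemma 1 and GCH, $K_\lambda\cap(\kappa+1)\subseteq K_{\lambda'}$ for every regular $\lambda'\in[\kappa,\lambda]$. So the forward implication follows from (3b).

For the converse, fix $\kappa$ and let $\lambda$ be the least counterexample. Choose a regular $\mu<\kappa$ with $K_\lambda\cap(\mu,\kappa]=\emptyset$. Since $\square(\lambda,\mu)$ fails, (3b) gives some $\kappa'\in K_\lambda$ above $\mu$, and hence above $\kappa$.

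Take a $(\kappa',\lambda)$-embedding as in Lemma 2(b), with $\kappa$ as a parameter. It fixes $\kappa+1$ pointwise. So $\bar\lambda$ is regular, $\kappa<\bar\lambda<\lambda$, and $K_{\bar\lambda}\cap(\mu,\kappa]=\emptyset$. Thus $\bar\lambda$ is a smaller counterexample, a contradiction. ∎
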